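\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{eg}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\DT}{\mathbb{S}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Mumford-Tate groups and rational hyperplanes}
\author{Claude}
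\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Patrikis's classification of the Mumford-Tate groups of polarizable rational Hodge structures.
\end{abstract}

\maketitle

\section{Introduction}
Which connected reductive groups over $\Q$ are Mumford-Tate groups of polarizable Hodge structures? After Green, Griffiths, and Kerr (\cite[Chapter IV]{ggk}) had treated simple adjoint and absolutely simple groups, Patrikis (\cite[Theorem 2.6]{patrikis}) found the general answer. The purpose of this note is to prove his theorem by a single argument that requires no reduction to special classes of groups.

The difficulty is to construct a Hodge structure whose Mumford-Tate group is \textit{all} of a given group $G$. In \cite[\S 4]{patrikis} this takes three stages: the theory of the generic Mumford-Tate group of a holomorphic family handles simple adjoint groups; the lemmas of Goursat and Ribet handle their products; and a twist by a CM Hodge structure, built from an isogeny complement, fills out the center. Milne's later account \cite{milne} characterizes the pairs $(G,h)$ that occur, one condition being that $h$ generate $G$, and goes on to describe the abelianization, derived group, and adjoint group of the Tannakian group; for adjoint $G$, the proof of its Theorem 5.4 appeals to the fact that a general $h$ generates.

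We replace all three stages by asking for something stronger, but linear: the derivative of the Hodge co-character should lie on no rational hyperplane of $\Lie(G)$. One co-character $\lambda$ with this property is easy to find, if we ignore polarizations. If $\mu_0$ satisfies the parity conditions that express polarizability, then so does $\mu_0+2n\lambda$, and this too avoids all rational hyperplanes unless $-2n$ is an eigenvalue of a certain matrix. That is the whole construction.

The other ingredients are not new. Passing to a very general conjugate, and using that a conjugacy class generates a normal subgroup, are ideas from \cite[IV.A.9]{ggk} and \cite[Proposition 4.3]{patrikis}, of which Proposition \ref{conjugate} is a linear version. Patrikis also moves the co-character within its congruence class. The criterion for polarizability (Lemma \ref{deligne}) and its proof are Deligne's (\cite[\S 2]{deligne}); we include the proof, so that beyond the definitions only textbook facts about Lie groups and algebraic groups are assumed.

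\section{Setup and statement of the theorem}
Let $\DT= \Res_{\CC/\RR}(\Gm)$, with unit circle $\DT^1$. For a $\Q$-group $G$, the weight of a homomorphism $h \colon \DT \to G_{\RR}$ is its restriction to $\mathbb{G}_{m,\RR}$, and we say that $h$ \textit{generates} $G$ if it factors through no proper algebraic $\Q$-subgroup. A rational Hodge structure is a finite-dimensional $\Q$-vector space $V$ with an $h \colon \DT \to \mr{GL}(V_{\RR})$ whose weight is defined over $\Q$; thus $V= \bigoplus V_n$, with $r \in \RR^\times$ acting on $V_{n,\RR}$ by $r^n$. It is polarizable if each $V_n$ carries an $h(\DT^1)$-invariant bilinear form $Q_n \colon V_n \times V_n \to \Q$ for which $Q_n(v, h(i)v')$ is symmetric and positive-definite on $V_{n,\RR}$.\footnote{The customary factor $(2\pi i)^n$ has been absorbed into $Q_n$.} Its Mumford-Tate group is the $\Q$-subgroup of $\mr{GL}(V)$ that $h$ generates. As in \cite{patrikis}, `M-T group' will mean the Mumford-Tate group of a polarizable rational Hodge structure.

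Equivalently, the M-T groups are the algebraic quotients of the Tannakian group $\mc{H}$ of the category of polarizable rational Hodge structures. The Serre group $\mc{S}$ is the maximal abelian quotient of $\mc{H}$, and the neutral component $\mc{C}$ of the center of $\mc{H}$ maps onto $\mc{S}$ by a pro-isogeny.

\begin{notation}\label{hypotheses}
Throughout, $G$ is a connected reductive group over $\Q$, $D$ is its derived group, and $Z$ is the neutral component of its center. Their Lie algebras satisfy $\mf{g}= \mf{d} \oplus \mf{z}$, and we identify $\mf{d}$ with the Lie algebra of the adjoint group $G^{ad}$. We impose the standing hypotheses of \cite[Notation 2.3]{patrikis}:
\begin{itemize}
\item $Z/w(\Gm)$ is compact over $\RR$ for some (possibly trivial) $\Q$-homomorphism $w \colon \Gm \to Z$;
\item $G^{ad}_{\RR}$ has a compact maximal torus.
\end{itemize}
\end{notation}

By a \textit{Cartan pair} $(\theta, T)$ we mean a Cartan involution $\theta$ of $\mf{d}_{\RR}$, with $\pm 1$-eigenspaces $\mf{k}$ and $\mf{p}$, and a maximal torus $T$ of $G_{\RR}$ whose image $T^{ad}$ in $G^{ad}_{\RR}$ is compact and $\theta$-stable. Such pairs exist, since a compact torus lies in a maximal compact subgroup. For $x \in \mf{p} \cap \Lie(T^{ad})$, the semi-simple operator $\ad x$ has eigenvalues both real and imaginary, so $x=0$. Hence $\Lie(T^{ad}) \subset \mf{k}$, and $\theta$ acts on each root space $\mf{g}_{\alpha} \subset \mf{d}_{\CC}$ by a sign. The root $\alpha$ is compact or non-compact according as this sign is $+1$ or $-1$. We write $X_{\bullet}$ for the group of co-characters over $\CC$.

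\begin{defn}
A co-character $\mu \in X_{\bullet}(T^{ad})$ belongs to the \textit{polarizable congruence classes} if $\langle \mu, \alpha \rangle$ is even when $\alpha$ is compact and odd when $\alpha$ is non-compact. We call $\mu \in X_{\bullet}(T)$ \textit{$\theta$-polarizable} if its image in $X_{\bullet}(T^{ad})$ belongs to these classes.
\end{defn}

Recall that the homomorphisms $\DT \to T$ are exactly the maps $h_{\mu}(z)= \mu(z)\overline{\mu(z)}$ with $\mu \in X_{\bullet}(T)$, and that $\mu$ is the restriction of $h_{\mu}$ to the first factor of $\DT_{\CC}= \Gm \times \Gm$.

\begin{lemma}\label{dictionary}
Let $(\theta, T)$ be a Cartan pair, and let $\mu \in X_{\bullet}(T)$. The weight of $h_{\mu}$ is defined over $\Q$, and $\mu$ is $\theta$-polarizable if and only if $\Ad h_{\mu}(i)= \theta$ on $\mf{d}_{\RR}$.
\end{lemma}
\begin{proof}
A root $\alpha$ is a character of the compact torus $T^{ad}$, so $\alpha(\bar{t})= \overline{\alpha(t)}^{\,-1}$, and
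\[
\alpha(h_{\mu}(z))= (z/\bar{z})^{\langle \mu, \alpha \rangle}.
\]
Taking $z$ real, we see that the weight lands in $Z$. Its image in the compact torus $Z/w(\Gm)$ is trivial, so it lands in the $\Q$-split torus $w(\Gm)$ and is defined over $\Q$. Taking $z=i$, we see that $\Ad h_{\mu}(i)$ acts on $\mf{g}_{\alpha}$ by $(-1)^{\langle \mu, \alpha \rangle}$; like $\theta$, it is trivial on $\Lie(T^{ad})$.
\end{proof}

\begin{thm}[Theorem 2.6 of \cite{patrikis}]\label{main}
A group $G$ as in Notation \ref{hypotheses} is a M-T group if and only if both of the following hold:
\begin{enumerate}
\item For some (any) Cartan pair $(\theta, T)$, some member of the polarizable congruence classes in $X_{\bullet}(T^{ad})$ lifts to $G_{\CC}$.
\item $Z$ is a quotient of $\mc{C}$, or, equivalently, of $\mc{S}$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{equivalences}
We dispose here of the two equivalences contained in the statement.
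\begin{enumerate}
\item As $T$ is the full preimage of $T^{ad}$, the first condition says that $X_{\bullet}(T)$ has a $\theta$-polarizable element. This does not depend on the Cartan pair, because $G(\RR)^0$ permutes such pairs transitively: any two Cartan involutions are conjugate under inner automorphisms of $\mf{d}_{\RR}$, and any two maximal abelian subalgebras of $\mf{k}$ are conjugate under inner automorphisms of $\mf{k}$ (\cite[Corollary 6.19 and Theorem 4.34]{knapp}).
\item A quotient of $\mc{S}$ is certainly a quotient of $\mc{C}$. Conversely, the quotient of character groups $X^{\bullet}(\mc{C})/X^{\bullet}(\mc{S})$ is torsion, so any Galois-equivariant injection $X^{\bullet}(Z) \to X^{\bullet}(\mc{C})$ has a positive multiple with values in $X^{\bullet}(\mc{S})$. By the definition of $\mc{S}$, then, the second condition says that $Z$ is a M-T group.
\end{enumerate}
\end{rmk}

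\section{Explaining the argument}\label{explaining}
This section introduces the notion on which the proof rests and illustrates it; the examples and the corollary are not used in \S \ref{proof}. For a co-character $\mu$ of $G_{\CC}$, let $d\mu \in \mf{g}_{\CC}$ be its derivative at $1$. On the co-characters of a maximal torus, $\mu \mapsto d\mu$ is additive, and $\ad(d\mu)$ acts on $\mf{g}_{\alpha}$ by $\langle \mu, \alpha \rangle$. We extend linear forms $\mf{g} \to \Q$ to $\mf{g}_{\CC}$ by $\CC$-linearity.

\begin{defn}
A vector $x \in \mf{g}_{\CC}$ is \textit{totally irrational} if $\ell(x) \neq 0$ for every non-zero $\ell \in \Hom_{\Q}(\mf{g}, \Q)$; that is, if its coordinates in a $\Q$-basis of $\mf{g}$ are linearly independent over $\Q$. A co-character $\mu$ is totally irrational if $d\mu$ is.
\end{defn}

\begin{lemma}\label{generates}
Let $T$ be a torus in $G_{\RR}$. If $\mu \in X_{\bullet}(T)$ is totally irrational, then $h_{\mu}$ generates $G$.
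\end{lemma}
\begin{proof}
If $h_{\mu}$ factors through a $\Q$-subgroup $N$, then $d\mu \in \Lie(N)_{\CC}$. No non-zero $\ell$ can then vanish on $\Lie(N)$, so $\Lie(N)= \mf{g}$, and $N=G$ by connectedness.
\end{proof}

\begin{eg}
Let $G= \mr{GL}_2$. For $\tau \in \CC \setminus \RR$, let $\mu(z)$ multiply the vector $(\tau, 1)$ by $z$ and fix $(\bar{\tau}, 1)$, so that $h_{\mu}$ is the Hodge structure of an elliptic curve. Then
\[
d\mu= \frac{1}{\tau- \bar{\tau}} \begin{pmatrix} \tau & -\tau\bar{\tau} \\ 1 & -\bar{\tau} \end{pmatrix},
\]
and $\mu$ is totally irrational exactly when $1, \tau, \bar{\tau}, \tau\bar{\tau}$ are linearly independent over $\Q$. This holds for almost all $\tau$. It fails for $\tau= \pi i$, although that curve has Mumford-Tate group $\mr{GL}_2$; so the converse of Lemma \ref{generates} is false.
\end{eg}

\begin{eg}
Let $G$ be the square of the norm-one torus of an imaginary quadratic field $\Q(\delta)$, where $\delta^2 \in \Q$. In a suitable $\Q$-basis of $\mf{g}$, the derivatives of co-characters are the vectors $(a/\delta, b/\delta)$ with $a, b \in \Z$, and none is totally irrational. This torus is the example in \cite[\S 3]{patrikis} of one that is not a quotient of $\mc{S}$; condition (2) enters the construction precisely to exclude such behavior.
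\end{eg}

Adjoint groups, which in \cite{patrikis} must be treated first, now come out as a special case:
\begin{cor}[Corollary 4.5 of \cite{patrikis}]
An adjoint group $G$ over $\Q$ having a compact maximal torus over $\RR$ is a M-T group.
\end{cor}
\begin{proof}
Here $Z=1$. Choose a Cartan pair $(\theta, T)$. The simple roots are a basis of the character group of $T$, so some $\mu$ has the required parity on each of them. Then $\Ad h_{\mu}(i)$ and $\theta$ agree on the simple root spaces and on their complex conjugates. These generate $\mf{g}_{\CC}$, so $\mu$ is $\theta$-polarizable by Lemma \ref{dictionary}, and Theorem \ref{main} applies.
\end{proof}
Repeated simple factors need no attention. The graph of an isomorphism between two factors, which Goursat's lemma is used in \cite{patrikis} to detect, is for us just one more proper rational subspace.

\section{Proof of the theorem}\label{proof}
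Both directions use Deligne's criterion; compare \cite[Lemma 4.2]{patrikis} and \cite[\S\S 2--3]{milne}.

\begin{lemma}[\S 2 of \cite{deligne}]\label{deligne}
Let $V$ be a faithful $\Q$-representation of $G$, and suppose that $h \colon \DT \to G_{\RR}$ generates $G$ and has weight defined over $\Q$. Then $(V,h)$ is polarizable if and only if $\Ad h(i)$ is a Cartan involution of $\mf{d}_{\RR}$.
\end{lemma}
\begin{proof}
The centralizer of the weight is a $\Q$-subgroup through which $h$ factors, so the weight is central. Thus each $V_n$ is $G$-stable, and $C= h(i)$ has central square. Let $\mf{k}$ and $\mf{p}$ be the $\pm 1$-eigenspaces of $\Ad C$ on $\mf{d}_{\RR}$.

Let $Z'$ be the maximal $\Q$-anisotropic subtorus of $Z$, and put $G'= Z'D$. Then $G'$ has no non-trivial $\Q$-characters, while $G/G'$ is a split torus, so that $h(\DT^1) \subset G'_{\RR}$. Since $Z' \cap w(\Gm)$ is finite, $Z'(\RR)$ is compact. The group
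\[
U= \{u \in G'(\CC): C\bar{u}= uC\}
\]
is a real form of $G'_{\CC}$, so it is Zariski-dense in $G'_{\CC}$ and has finitely many components. Its Lie algebra is $\Lie(Z')_{\RR} \oplus \mf{k} \oplus i\mf{p}$. By Weyl's theorem, $U$ is therefore compact if and only if the Killing form is negative-definite on $\mf{k} \oplus i\mf{p}$, that is, if and only if $\Ad C$ is a Cartan involution.

The formula $H_Q(v,v')= Q(v, C\overline{v'})$ matches bilinear forms $Q$ on $V_{\CC}$ bijectively with sesquilinear forms. For $u \in U$ we have $H_Q(uv, uv')= Q(uv, uC\overline{v'})$, so by density
\[
\text{$H_Q$ is $U$-invariant} \iff \text{$Q$ is $G'$-invariant}.
\]

Suppose that the forms $Q_n$ polarize $V$. The line $\Q \cdot Q_n$ is stable under $G$, since $h$ factors through its stabilizer, and $G$ acts on it by a $\Q$-character. Hence $Q= \bigoplus Q_n$ is $G'$-invariant. Then $U$ is a closed subgroup of the unitary group of the positive-definite hermitian form $H_Q$, and so is compact.

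Suppose conversely that $U$ is compact. Averaging gives a $U$-invariant positive-definite hermitian form $H_Q$. Then $Q \in P \otimes \CC$, where $P$ is the $\Q$-vector space of $G'$-invariant bilinear forms on $V$, and $Q(v, Cv)>0$ for all non-zero $v \in V_{\RR}$. The real part of $Q$ has the same positivity property, which is an open condition on $P \otimes \RR$; so we may take $Q \in P$. On $V_n$, set $Q_n(v,v')= Q(v,v')+ (-1)^n Q(v',v)$. This is $h(\DT^1)$-invariant, and because $C$ preserves $Q$ and $C^2= (-1)^n$ on $V_{n,\RR}$, the form
\[
Q_n(v, Cv')= Q(v, Cv')+ Q(v', Cv)
\]
is symmetric and positive-definite.
\end{proof}

The necessity of the two conditions follows just as in \cite[Proposition 4.1]{patrikis}:
\begin{prop}
If $G$ is a M-T group, then it satisfies conditions (1) and (2) of Theorem \ref{main}.
\end{prop}
\begin{proof}
Let $G$ be the Mumford-Tate group of the polarizable Hodge structure $(V,h)$, and choose a maximal torus $T$ of $G_{\RR}$ containing $h(\DT)$, so that $h= h_{\mu}$ for some $\mu \in X_{\bullet}(T)$. By Lemma \ref{deligne}, $\theta= \Ad h(i)$ is a Cartan involution. It fixes $T^{ad}$ pointwise, so $T^{ad}$ is compact and $(\theta, T)$ is a Cartan pair. By Lemma \ref{dictionary}, $\mu$ is $\theta$-polarizable.

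Since $Z \to G/D$ is an isogeny of tori, there is also an isogeny $G/D \to Z$. Thus $Z$ is an abelian quotient of $G$, hence of $\mc{H}$, hence a quotient of $\mc{S}$.
\end{proof}

For the converse, we first find one totally irrational co-character, with no regard to parity.
\begin{prop}\label{conjugate}
Suppose that $Z$ is a M-T group, and let $T$ be a maximal torus of $G_{\RR}$. Then some $G(\RR)^0$-conjugate of $T$ has a totally irrational co-character.
\end{prop}
\begin{proof}
Choose $\nu \in X_{\bullet}(Z)$ such that $h_{\nu}$ generates $Z$. The images of the co-characters $\sigma\nu$, for $\sigma \in \Aut(\CC)$, generate a subtorus defined over $\Q$ through which $h_{\nu}$ factors. This subtorus is $Z$, so the vectors $d(\sigma\nu)= \sigma(d\nu)$ span $\mf{z}_{\CC}$. Let $\rho \in X_{\bullet}(T)$ be the sum of a system of positive coroots, so that $d\rho \in \mf{d}_{\CC}$ and $\langle \rho, \alpha \rangle \neq 0$ for every root $\alpha$. Put $x= d\nu+ d\rho$, and for $\ell \in \Hom_{\Q}(\mf{g}, \Q)$ consider the real-analytic function
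\[
f_{\ell} \colon G(\RR)^0 \to \CC, \qquad f_{\ell}(g)= \ell(\Ad(g)x).
\]

Suppose that $f_{\ell}$ vanishes identically. Then $\ell$ kills the $\CC$-span $I$ of the orbit of $x$. Being $G(\RR)^0$-stable, $I$ is an ideal of $\mf{g}_{\CC}$. It contains $[x, \mf{g}_{\alpha}]= \mf{g}_{\alpha}$ for every root, hence the algebra $\mf{d}_{\CC}$ that the root spaces generate, hence also $d\nu= x- d\rho$. As $\ell$ is rational, $\ell(\sigma(d\nu))= \sigma(\ell(d\nu))=0$ for all $\sigma$. So $\ell$ kills both $\mf{d}$ and $\mf{z}$, and $\ell=0$.

For each of the countably many $\ell \neq 0$, the zero set of $f_{\ell}$ is therefore closed and nowhere dense. By Baire's theorem some $g \in G(\RR)^0$ lies in none of these sets, and then $g(\nu+\rho)g^{-1}$ is a totally irrational co-character of $gTg^{-1}$.
\end{proof}

The parity can then be prescribed at will:
\begin{lemma}\label{pencil}
Let $x, y \in \mf{g}_{\CC}$, with $x$ totally irrational. Then $y+mx$ is totally irrational for all but at most $\dim G$ integers $m$.
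\end{lemma}
\begin{proof}
Let $x_1, \ldots, x_r$ and $y_1, \ldots, y_r$ be the coordinates of $x$ and $y$ in a $\Q$-basis of $\mf{g}$. The $x_j$ are linearly independent over $\Q$, so some $\Q$-linear map $\varphi \colon \CC \to \Q^r$ sends them to the standard basis. If $A$ is the matrix with columns $\varphi(y_j)$, then the $\varphi(y_j+ mx_j)$ are the columns of $A+ m \cdot \mr{id}$. These columns, and with them the numbers $y_j+ mx_j$, are linearly independent over $\Q$ unless $-m$ is an eigenvalue of $A$.
\end{proof}

We obtain the remaining half of Theorem \ref{main}, in a slightly sharper form:
\begin{thm}
Suppose that $G$ satisfies conditions (1) and (2) of Theorem \ref{main}. Then there are a Cartan pair $(\theta, T)$ and a totally irrational $\mu \in X_{\bullet}(T)$ such that, for every faithful $\Q$-representation $V$ of $G$, the pair $(V, h_{\mu})$ is a polarizable rational Hodge structure with Mumford-Tate group $G$.
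\end{thm}
\begin{proof}
Condition (1) provides a Cartan pair $(\theta, T)$ and a $\theta$-polarizable $\mu_0 \in X_{\bullet}(T)$. By condition (2) and Proposition \ref{conjugate}, after conjugating $\theta$, $T$, and $\mu_0$ by one element of $G(\RR)^0$ we may assume that $T$ has a totally irrational co-character $\lambda$. By Lemma \ref{pencil}, we can choose $n \in \Z$ so that
\[
\mu= \mu_0+ 2n\lambda
\]
is totally irrational. Then $h_{\mu}$ generates $G$, by Lemma \ref{generates}. Since $\mu \equiv \mu_0 \pmod 2$, it is $\theta$-polarizable, and Lemma \ref{dictionary} shows that the weight of $h_{\mu}$ is defined over $\Q$ and that $\Ad h_{\mu}(i)= \theta$. So $(V, h_{\mu})$ is a rational Hodge structure with Mumford-Tate group $G$, and it is polarizable by Lemma \ref{deligne}.
\end{proof}

\end{document}
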